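\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage,hyperref}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
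\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Surreal Ordered Logarithmic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehrlich and Kaplan characterized the ordered exponential fields that are isomorphic to initial exponential subfields of Conway's field $\No$, and they asked which transserial Hahn fields admit an initial transserial embedding into $\No$. We answer their question with a combinatorial condition on the logarithms of the monomials. This extends their characterization to all \emph{ordered logarithmic fields}: the logarithm need not be surjective. We then show that the exponential case cannot be simplified in either of two natural ways. Schmeling's axiom (T4) cannot be omitted, even for real closed Hardy fields, and the real closed exponential fields having an initial embedding are not axiomatizable, even in $L_{\infty\omega}$.
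\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Conway's ordered field $\No$ of surreal numbers~\cite{CO} is also a binary tree, in which $x<_sy$ means that $x$ is \emph{simpler} than $y$. A subclass of $\No$ is \emph{initial} if it contains all predecessors of its members. Ehrlich~\cite{EH} determined which ordered fields have an initial copy in $\No$, and found that all real closed fields do. For the exponential function of Kruskal and Gonshor~\cite{GO}, the corresponding result is the main theorem of Ehrlich and Kaplan. The terminology is recalled in \S\ref{sec:P1}.

\begin{proposition}[\cite{EK}, Theorem 9.1]\label{EKmain}
The initial exponential subfields of $\No$ are, up to isomorphism, the truncation closed, cross sectional exponential subfields of transserial Hahn fields.
\end{proposition}

Two questions about this result were left open in~\cite{EK}. One concerned the models of real exponentiation. It was settled by Freni, who extended results of Fornasiero~\cite{FO} and of~\cite[\S10]{EK} as follows.

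\begin{proposition}[\cite{FR}]\label{Freni}
If $T$ is the theory of a reduct of $\R_{\mathrm{an},\exp}$ that expands the real exponential field, then every model of $T$ has an initial elementary embedding into $\No$.
\end{proposition}

The other question, at the end of~\cite[\S8]{EK}, asks for necessary and sufficient conditions for a transserial Hahn field to admit an initial transserial embedding. As far as we know, the best result to date is the following sufficient condition, on which both propositions above depend.

\begin{proposition}[\cite{EK}, Theorem 8.1]\label{EKhahn}
Let $\R((\fM))$ be a transserial Hahn field. Suppose that $\log\fM$ is truncation closed, is a Hahn space over a subfield of $\R$, and contains every infinite monomial. Then $\R((\fM))$ admits an initial transserial embedding into $\No$.
\end{proposition}

We answer this question in full, and so remove the surjectivity of the logarithm from Proposition~\ref{EKmain}. The following combines Theorems~\ref{thm-hahn} and~\ref{thm-main}.

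\begin{theorem*}
A logarithmic Hahn field admits an initial transserial embedding into $\No$ if and only if it is rooted. The initial logarithmic subfields of $\No$ are, up to isomorphism, the truncation closed, cross sectional logarithmic subfields of rooted Hahn fields.
\end{theorem*}

Rootedness is defined in \S\ref{sec:R}. When some infinite monomials have no exponential, a monomial $\fm$ can be placed before a monomial $\fn$ in the tree only if substituting $\fm$ for $\fn$ in nested exponentials never leads out of the field. Roughly, a field is rooted if certain convex classes of monomials each have a member that can be substituted for all the others. In the setting of Proposition~\ref{EKmain} all substitutions are allowed, and rootedness reduces to (T4). Thus that proposition is a special case of our theorem. The criterion also removes the Hahn space hypothesis from Proposition~\ref{EKhahn}, leaving only divisibility of monomials by powers of $2$ (Corollary~\ref{cor-dyadic}). It reveals an obstruction that no finitely generated part of the monomial group detects (Example~\ref{ex-order}).

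For exponential fields one could hope for more. One might try to delete (T4) from Proposition~\ref{EKmain}, since a field that violates it in one Hahn field may satisfy it in another. One might also look for intrinsic axioms, in the spirit of Proposition~\ref{Freni}, that make no mention of Hahn fields. In \S\ref{sec:E} we prove that both are impossible (Theorems~\ref{thm-T4} and~\ref{thm-axiom}). In particular, Proposition~\ref{Freni} does not extend to the real closed exponential subfields of models of real exponentiation, even those containing $\R$.

Several of our tools are adapted from earlier work. Lemma~\ref{lem-red} is a form of the known description of simplicity in terms of normal forms~\cite[Ch.~5]{GO},~\cite{EH2}; compare the treatment of initial groups in~\cite{EK0}. Our substitutions generalize the nested truncations of Berarducci and Mantova~\cite{BM}. Nests are modeled on the $\Delta$-paths of~\cite{EK}, which go back to Ressayre~\cite{R}, and on the coding sequences of Bagayoko and van der Hoeven~\cite{BH}. In \S\ref{sec:E} we combine a standard dimension count based on Ax's theorem~\cite{AX,KI} with the truncation arguments of~\cite{MR,DMM1}. Boughattas~\cite{BO} earlier used a shortage of solutions of equations to obstruct integer parts.

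We work in NBG with global choice. Fields may be proper classes unless we say otherwise.

\section{Preliminaries I: Hahn fields and surreal numbers}\label{sec:P1}

Let $\fM$ be a multiplicative ordered abelian group of \textbf{monomials}. The Hahn field $\R((\fM))$ consists of the series $p=\sum p_\fm\fm$ with real coefficients whose support $\supp p$ is a reverse well-ordered set. We use $\prec$, $\preceq$ and $\asymp$ for comparison of Archimedean classes. We write $\lm p$ for the largest member of $\supp p$, and $p_{\succ\fm}$ for the sum of the terms of $p$ with monomials $\succ\fm$. The notation $u\prec\supp z$ means that $u\prec\fm$ for all $\fm\in\supp z$; in this case $z$ is a \textbf{truncation} of $z+u$. A series is \textbf{purely infinite} if all its monomials are $\succ1$. A subfield is \textbf{cross sectional} if it contains $\fM$. We write $\D$ for the dyadic rationals. ``Between'' includes the endpoints unless we say ``strictly''.

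An \textbf{ordered logarithmic field} is an ordered field $K$ with an ordered group embedding $\log\colon K^{>0}\to K$ such that $\log y\leq y-1$. It is an \textbf{ordered exponential field} if $\log$ is onto. The partial inverse of $\log$ is written $\exp$. A \textbf{logarithmic Hahn field} is a Hahn field with a logarithm that extends the real one, is purely infinite on monomials, and is given by its Taylor series at $1+\delta$ for $\delta\prec1$. In such a field, $1\prec\log y\prec y$ for positive infinite $y$, and $\exp(r+\delta)=e^r\sum_k\delta^k/k!$ for $r\in\R$ and $\delta\prec1$. Moreover, an element with purely infinite logarithm is a monomial~\cite[Lemmas 6.1--6.3]{EK}. The field is \textbf{transserial} if it satisfies Schmeling's axiom~\cite{SC}:
\begin{enumerate}
\item[(T4)] if $\fm_{j+1}\in\supp\log\fm_j$ for all $j\in\N$, then $\log\fm_j=(\log\fm_j)_{\succ\fm_{j+1}}\pm\fm_{j+1}$ for all large $j$.
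\end{enumerate}

The field $\No$ is a transserial Hahn field~\cite[Theorem 8.10]{BM}, whose monomials are the \textbf{leaders} $\omega^s$. A \textbf{transserial embedding} $\R((\fM))\to\No$ is the termwise extension of an ordered group embedding of $\fM$ into the leaders, provided that this extension commutes with $\log$ on $\fM$. It then commutes with $\log$ everywhere.

We use the following standard facts; see~\cite[Chs.~2, 3, 5]{GO} or~\cite[\S2]{BM}.
\begin{enumerate}
\item[(S1)] The class $\{y:x\leq_sy\}$ is convex. It consists of the $y$ lying strictly on the same side as $x$ of every predecessor of $x$. Each nonempty convex class has a simplest member. If $x=\{L\,|\,R\}$ and $L<y<R$, then $x\leq_sy$. Hence if $y<_sx$, then some member of $L\cup R$ lies between $y$ and $x$.
\item[(S2)] Conway's formulas for sums and products hold for arbitrary representations $\{L\,|\,R\}$.
\item[(S3)] We have $\omega^s<_s\omega^t$ if and only if $s<_st$. Each leader satisfies $\fn=\{0,k\fn^L\,|\,2^{-k}\fn^R\}$, where $k\in\N$ and $\fn^L\prec\fn\prec\fn^R$ range over the leaders simpler than $\fn$.
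\item[(S4)] Each $z$ equals $\{z_{\succ\fn}+(z_\fn-\eta)\fn\,|\,z_{\succ\fn}+(z_\fn+\eta)\fn\}$, where $\fn\in\supp z$ and $\eta\in\R^{>0}$.
\end{enumerate}

\begin{proposition}[\cite{EH}, Theorem 18]\label{Ehrlich}
A subfield of $\No$ is initial if and only if it is a truncation closed, cross sectional subfield of $\R((\omega^\Gamma))$ for an initial subgroup $\Gamma$ of $\No$.
\end{proposition}

Let $\J$ be the class of purely infinite surreals, and let $\fL\subseteq\J$ be the class of infinite leaders.

\begin{proposition}[\cite{GO}, Ch.~10]\label{Gonshor}
The map $\Lambda(\gamma):=\log\omega^\gamma$ is an ordered group isomorphism $\No\to\J$. It is given by $\Lambda(\sum r_\alpha\omega^{s_\alpha})=\sum r_\alpha\omega^{h(s_\alpha)}$, where
\[
h(s)\ =\ \{0,\,h(s^L)\ |\ h(s^R),\,\omega^s/k\}.
\]
Here $s^L<s<s^R$ range over the predecessors of $s$, and $k$ ranges over the positive integers.
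\end{proposition}

\section{Preliminaries II: simplicity and the logarithm}\label{sec:P2}

\subsection{Reductions}

\begin{definition}
Let $p$ belong to a Hahn field and let $\fn\in\supp p$. The \textbf{plain reductions} of $p$ at $\fn$ are the series
\[
p_{\succ\fn}+d\fn,\qquad d\leq_sp_\fn.\tag{R0}
\]
For a monomial $\fm\prec\fn$, the \textbf{$(\fm,\fn)$-reductions} of $p$ are the series
\[
p_{\succ\fn}+d\fn+\sgn(p_\fn-d)\,k\fm,\qquad d<_sp_\fn,\quad k=1,2,\ldots.\tag{R1}
\]
For a monomial $\fm\succ\fn$ with no member of $\supp p$ strictly between $\fn$ and $\fm$, they are the series
\[
p_{\succ\fm}+d\fm,\qquad d\in\D,\quad\sgn(d-p_\fm)=\epsilon,\quad d<_sp_\fm+\epsilon/\omega,\tag{R2}
\]
where $\epsilon=\sgn p_\fn$. Given a relation $\lhd$ on monomials, a \textbf{$\lhd$-reduction} is a plain reduction or an $(\fm,\fn)$-reduction with $\fm\lhd\fn$. A \textbf{$\lhd$-chain} from $p$ to $q$ is a strictly monotone sequence $p=p_0,\ldots,p_k=q$, with $k\geq0$, in which each $p_{i+1}$ is a $\lhd$-reduction of $p_i$.
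\end{definition}

The proper predecessors of a real number are dyadic. The numbers $d$ in (R2) converge to $p_\fm$, and they are the numbers $\epsilon2^{-k}$ when $p_\fm=0$. Every proper truncation is a plain reduction. We also note:
\begin{equation}\label{eq-subst}
\text{if $\fm\prec\supp p_{\succ\fn}$, then $p_{\succ\fn}+\sgn(p_\fn)\fm$ is a plain reduction or an $(\fm,\fn)$-reduction of $p$.}
\end{equation}

\begin{lemma}\label{lem-red}
For $p,q\in\No$, we have $q\leq_sp$ if and only if there is a $<_s$-chain from $p$ to $q$.
\end{lemma}

\begin{proof}
Adding the representation (S4) of $z$ to the canonical representation of $u$ shows:
\begin{equation}\label{eq-shift}
\text{if $u,v\prec\supp z$ and $u\leq_sv$, then $z+u\leq_sz+v$.}
\end{equation}
Next let $r\neq0$ be real and let $\fn$ be a leader. Multiply the canonical representation of $r$ by (S3), and pass to mutually cofinal sets. This gives a representation of $r\fn$ whose members are
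\[
d\fn,\qquad d\fn+\sgn(r-d)k\fn^L,\qquad\sgn(r)2^{-k}\fn^R\qquad(d<_sr,\ k\in\N).
\]
Call the set of these numbers $Q(r\fn)$, and put $Q(0)=\varnothing$.

We first show that every $<_s$-reduction of $p$ is $\leq_sp$. By~\eqref{eq-shift} we may assume $p_{\succ\fn}=0$ in (R0) and (R1), and $p_{\succ\fm}=0$ in (R2).

In (R0) and (R1) we have $p=r\fn+\cdots$. For $d\leq_sr$, every $o\in Q(d\fn)$ lies on the same side of $d\fn$ and of $r\fn$, at distance $\succeq\fn$ from both. Hence $d\fn\leq_sp$. For (R1), put $\epsilon=\sgn(r-d)$ and add the representations $Q(d\fn)$ and $Q(\epsilon k\fm)$. By what was just said, the members $o+\epsilon k\fm$ with $o\in Q(d\fn)$ lie on the same side of $p$ as of $d\fn+\epsilon k\fm$. So do the members $d\fn+o$ with $o\in Q(\epsilon k\fm)$. Indeed, $p-d\fn$ has sign $\epsilon$ and is $\asymp\fn$, while either $|o|<k\fm$, or $o=\epsilon2^{-j}\fm^R$ with $\fm^R\succ\fn$.

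In (R2) we have $p=r\fm+p_\fn\fn+\cdots$, where $r$ may be $0$. If $d'<_sd$, then $r+\epsilon/\omega$ lies on the same side of $d'$ as $d$ does. So $p-d'\fm$ has the sign of $d-d'$ and is $\succeq\fn\succ\fm^L$. Also $p\prec\fm^R$. Comparison with $Q(d\fm)$ gives $d\fm\leq_sp$.

Conversely, let $q<_sp$. It suffices to find a $<_s$-reduction $p_1\neq p$ of $p$ between $p$ and $q$. Then $q\leq_sp_1<_sp$ by (S1), and we finish by induction on the tree-rank of $p$.

Let $z$ be the longest common truncation of $p$ and $q$. Then $z\neq p$, since $z\leq_sq$. Let $r\fn$ be the leading term of $p-z$ and put $y=z+r\fn$. Then
\[
p-y\ \prec\ \fn\ \preceq\ q-y\ \prec\ \supp z.
\]
The distinct numbers $y$ and $q$ are both $\leq_sp$, so they are comparable.

\textbf{Case 1:} $q<_sy$. Add the representation (S4) of $z$ to $Q(r\fn)$. Some member of the result lies between $q$ and $y$. As $q-y\prec\supp z$, it has the form $z+o$ with $o\in Q(r\fn)$. Since $o-r\fn\succeq\fn$, the number $z+o$ lies between $q$ and $p$ and differs from $p$. It is a reduction of type (R0) or (R1), unless $o=\sgn(r)2^{-k}\fn^R$. In that case $\fn^R\preceq q-y\prec\supp z$, so it is of type (R2).

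\textbf{Case 2:} $y<_sq$. Then $p-y$ and $q-y$ have the same sign $\epsilon\neq0$. Let $\fn'=\lm(p-y)$. If $\fn<_s\fn'$, then the $(\fn,\fn')$-reductions $z+d\fn$ with $d$ close to $r$ lie strictly between $p$ and $q$, and we are done.

Suppose instead that $\fn\not<_s\fn'$. Then there is a leader $\fm<_s\fn$ with $\fn'\preceq\fm\prec\fn$. For large $k$, the number $x=y+\epsilon k\fm$ lies strictly between $p$ and $q$, so $q<_sx$. Add the canonical representation of $y$ to $Q(\epsilon k\fm)$. Some member of the result lies between $x$ and $q$. It is not of the form $y'+\epsilon k\fm$ with $y'<_sy$, since the predecessors of $y$ on the side of $q$ lie beyond $q$. So it is $y+\epsilon2^{-j}\fm^R$ for some $j$ and $\fm^R$. Here $\fm^R<_s\fn$ and $\fn\prec\fm^R\preceq q-y\prec\supp z$. Also $q-z$ has the sign of $r$, because $z<_sy<_sq$. For large $i$, the number $z+\sgn(r)2^{-i}\fm^R$ therefore lies strictly between $y$ and $q$. But it is a $<_s$-reduction of $y$, hence a predecessor of $y$. This contradicts $y<_sq$.
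\end{proof}

\subsection{The tree of logarithms}
We transport simplicity to $\J$ along $\Lambda$, setting
\[
p\leq_*q\ :\Longleftrightarrow\ \Lambda^{-1}p\leq_s\Lambda^{-1}q.
\]
Both $(\J,<,<_*)$ and $(\fL,<,<_*)$ are isomorphic to $(\No,<,<_s)$, so (S1) applies to them. We use the words \textbf{$*$-initial} and \textbf{$*$-simplest} for these trees. Since $\Lambda$ only relabels monomials, and does so in an increasing way, Lemma~\ref{lem-red} holds for $(\J,<_*)$.

\begin{lemma}\label{lem-log}
Let $\fm,\fn\in\fL$.
\begin{enumerate}[(i)]
\item If $\fm\leq_*\fn$ and $\log\fn\prec\fm$, then $\log\fm\leq_*\log\fn$.
\item If $\log\fm\leq_*\log\fn$ and $\log\fm\prec\fn$, then $\fm\leq_*\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\fm=\Lambda(\omega^s)=\omega^{h(s)}$, so that $\log\fm=\Lambda(h(s))$. By Proposition~\ref{Gonshor}, $\log\fm$ is the $*$-simplest $x\in\J$ such that $0<x\prec\fm$ and $\exp x$ lies strictly on the same side as $\fm$ of every leader $<_*\fm$. Under the hypothesis of (i), $x=\log\fn$ has these properties, which proves (i).

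For (ii), let $\fw$ be the $*$-simplest leader between $\fm$ and $\fn$. Then $\fw\leq_*\fm$ and $\log\fm\prec\fw$, so $\log\fw\leq_*\log\fm$ by (i). As $\log\fw$ lies between $\log\fm$ and $\log\fn$, we also have $\log\fm\leq_*\log\fw$. Thus $\fm=\fw\leq_*\fn$.
\end{proof}

\section{Rooted Hahn fields}\label{sec:R}

In this section and the next, $\T=\R((\fM))$ is a logarithmic Hahn field, and
\[
P\ :=\ \log\fM,\qquad S\ :=\ \fM\cap P.
\]
Thus $P$ is a group of purely infinite series, and $S$ consists of the infinite monomials that have an exponential. For $\T=\No$ we have $P=\J$ and $S=\fL$.

\begin{definition}
An irreflexive relation $\sqsubset$ on $S$ is \textbf{admissible} if:
\begin{enumerate}
\item[(A1)] every $\sqsubset$-reduction of a member of $P$ belongs to $P$;
\item[(A2)] if $\fn\in S$ and $q\neq\log\fn$ is a $\sqsubset$-reduction of $\log\fn$ with $0<q\prec\fn$, then $\exp q\in S$ and $\exp q\sqsubset\fn$.
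\end{enumerate}
\end{definition}

If an admissible relation exists, then $P$ is truncation closed and its members have support in $S$. To see this, take $d=0$ and $d=\sgn p_\fn$ in (R0).

\begin{definition}
A \textbf{nest} is a sequence $(I_j,z_j,\epsilon_j)_{j\in\N}$, where $I_j$ is a nonempty convex subclass of $S$, $z_j\in P$ and $\epsilon_j=\pm1$, such that $I_{j+1}\prec\supp z_j$ and
\begin{equation}\label{eq-nest}
I_j\ =\ \{\fn\in S:\ \sgn(\log\fn-z_j)=\epsilon_j\text{ and }\lm(\log\fn-z_j)\in I_{j+1}\}.
\end{equation}
A \textbf{$\sqsubset$-root} of the nest is a sequence of monomials $\fm_j\in I_j$ such that, for each $j$,
\[
\log\fm_j=z_j+\epsilon_j\fm_{j+1}\qquad\text{and}\qquad\fm_j\sqsubset\fn\ \text{ for all }\fn\in I_j'\setminus\{\fm_j\}.
\]
Here $I_0':=I_0$ and $I_{j+1}':=\{\fn\in I_{j+1}:\fn\prec\fm_j\}$.
\end{definition}

\begin{definition}\label{def-rooted}
The field $\T$ is \textbf{rooted} if there is an admissible relation $\sqsubset$ for which every nest has a $\sqsubset$-root. If $S$ is a proper class, we also require that $S$ be the union of an increasing chain of sets $(S_\alpha)_{\alpha\in\On}$ such that every nest with $I_0\cap S_\alpha\neq\varnothing$ has a $\sqsubset$-root with $\fm_0\in S_\alpha$.
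\end{definition}

\begin{remark}
The relation $\sqsubset$ need not be a tree or even an order, and it need not be guessed. A reduction involves at most one pair of monomials, so unions of admissible relations are admissible. If there is an admissible relation, there is therefore a largest one, and rootedness can be tested on it. It consists of the pairs from which no violation of (A1), or of the requirement $\exp q\in S$, is reached by finitely many applications of (A2).
\end{remark}

\begin{lemma}\label{lem-chain}
Let $\sqsubset$ be admissible.
\begin{enumerate}[(i)]
\item Let $p_0,\ldots,p_k$ be a $\sqsubset$-chain with $p_0\in P$. Then each $p_i\in P$. If moreover $p_0=\log\fn$ with $\fn\in S$ and $0<p_k\prec\fn$, then each $\exp p_i\in S$, and $\exp p_{i+1}\sqsubset\exp p_i$.
\item Write $\fm\sqsubset^+\fn$ if there is a strictly monotone sequence $\fm=\fm_0\sqsubset\cdots\sqsubset\fm_k=\fn$ with $k\geq1$. Then $\sqsubset^+$ is admissible.
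\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (A1) and (A2) repeatedly. We need only check that $p_{i+1}\prec\exp p_i$. If the chain increases, then $p_{i+1}\leq p_k\prec\fn\leq\exp p_i$. If it decreases, then $p_{i+1}<p_i\prec\exp p_i$.

For (ii), it suffices by (i) to show that, if $\fm\sqsubset^+\fn$, each $(\fm,\fn)$-reduction $q$ of $p$ is the end of a $\sqsubset$-chain from $p$. We use induction on $k$. For $k>1$, put
\[
p'=p_{\succ\fn}+d\fn+\sgn(p_\fn-d)\fm_1\ \text{ in case (R1)},\qquad p'=p_{\succ\fn}+\sgn(p_\fn)\fm_1\ \text{ in case (R2)}.
\]
Then $p'$ is an $(\fm_1,\fn)$-reduction of $p$ lying strictly between $p$ and $q$, and $q$ is an $(\fm,\fm_1)$-reduction of $p'$.
\end{proof}

\begin{lemma}\label{lem-roots}
Suppose that $\T$ is a logarithmic Hahn subfield of $\No$ and that $P$ is $*$-initial in $\J$. Then $<_*$ is admissible on $S$, and every nest has a $<_*$-root.
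\end{lemma}

\begin{proof}
Lemma~\ref{lem-red} gives (A1). Together with Lemma~\ref{lem-log}(ii), it gives (A2). The class $S=P\cap\fL$ is $*$-initial in $\fL$, so each nonempty convex subclass of $S$ has a $*$-simplest member.

Given a nest, define $\fm_j$ recursively as the $*$-simplest member of $I_j'$. The class $I_{j+1}'$ is nonempty, since it contains $\fn:=\lm(\log\fm_j-z_j)$. We show by induction on $j$ that $\log\fm_j$ equals $q:=z_j+\epsilon_j\fm_{j+1}$.

As $\fm_{j+1}\leq_*\fn$, \eqref{eq-subst} gives $q\leq_*\log\fm_j$. If $z_j=0$, then $q=\fm_{j+1}$. Otherwise $q$ and $\log\fm_j$ have the same leading term. In both cases $0<q\prec\fm_j$, so $\exp q\leq_*\fm_j$ by Lemma~\ref{lem-log}(ii). Hence $\exp q\in S$, and $\exp q\in I_j$ by~\eqref{eq-nest}.

For $j>0$ we also have $\exp q\prec\fm_{j-1}$. Indeed, if $z_{j-1}\neq0$, then $I_j\prec z_{j-1}\asymp\log\fm_{j-1}\prec\fm_{j-1}$. If $z_{j-1}=0$, then $q\prec\fm_j=\log\fm_{j-1}$ by induction. Thus $\exp q\in I_j'$, and the choice of $\fm_j$ gives $\exp q=\fm_j$.
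\end{proof}

\section{Initial transserial embeddings}\label{sec:I}

\begin{theorem}\label{thm-hahn}
A logarithmic Hahn field admits an initial transserial embedding into $\No$ if and only if it is rooted.
\end{theorem}

The proof does not use (T4) or Proposition~\ref{EKhahn}. It follows from the theorem that rooted fields are transserial.

\subsection{Extending partial embeddings}
In this subsection $\T$ is rooted, with $\sqsubset$ as in Definition~\ref{def-rooted}. Enlarging $\sqsubset$ preserves roots, so by Lemma~\ref{lem-chain} we assume that $\sqsubset$ equals $\sqsubset^+$.

For a set $X\subseteq S$, let $\J_X$ be the real vector space of all series with support in $X$. A strictly increasing map $\varphi\colon X\to\fL$ extends termwise to an ordered vector space embedding $\J_X\to\J$, which we also call $\varphi$. We call $\varphi$ a \textbf{partial embedding} if:
\begin{enumerate}
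\item[(E1)] $\varphi(X)$ is $*$-initial in $\fL$;
\item[(E2)] $\log\fn\in\J_X$ and $\varphi(\log\fn)=\log\varphi(\fn)$ for all $\fn\in X$;
\item[(E3)] if $\fm\in X$, and $\fn\in S\setminus\{\fm\}$ lies strictly on the same side as $\fm$ of every $\fa\in X$ with $\varphi(\fa)<_*\varphi(\fm)$, then $\fm\sqsubset\fn$.
\end{enumerate}
The empty map is a partial embedding, and so is the union of a set-sized chain of partial embeddings. By (E1), a $<_*$-chain that starts in $\varphi(\J_X)$ stays there. By (E3), it is the image of a $\sqsubset$-chain. In particular $\varphi(\J_X)$ is $*$-initial.

A \textbf{gap} of $X$ is a nonempty class $I$ consisting of all members of $S\setminus X$ that realize a given cut in $X$. We let $I^*$ be the class of members of $\fL$ that realize the corresponding cut in $\varphi(X)$. It is nonempty because $X$ is a set.

\begin{lemma}\label{lem-point}
Let $\varphi\colon X\to\fL$ be strictly increasing and satisfy \textup{(E1)} and \textup{(E3)}. Let $I$ be a gap, and let $\fw$ be the $*$-simplest member of $I^*$. Then every leader $<_*\fw$ lies in $\varphi(X)$. If $\fm\in I$ and $\fm\sqsubset\fn$ for all other $\fn\in I$, then the extension of $\varphi$ by $\fm\mapsto\fw$ satisfies \textup{(E1)} and \textup{(E3)}.
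\end{lemma}

\begin{proof}
If $\fv<_*\fw$, then $\fv\notin I^*$, so some $\varphi(\fa)$ lies between $\fv$ and $\fw$. Then $\fv\leq_*\varphi(\fa)$, and so $\fv\in\varphi(X)$. This gives the first claim and (E1).

If $\fn\in S\setminus I$, then some $\fa\in X$ lies between $\fm$ and $\fn$. Since $\fw\not\leq_*\varphi(\fa)$, some leader $<_*\fw$ lies between $\fw$ and $\varphi(\fa)$, and its preimage lies between $\fm$ and $\fn$. So (E3) for $\fm$ concerns only members of $I$, for which it holds by hypothesis.
\end{proof}

Call a set $Y\subseteq S$ \textbf{closed} if, for each $\fn\in Y$, it contains $\supp\log\fn$ and every $\fm\in S$ such that $\log\fm\in\J_Y$ is a $\sqsubset$-reduction of $\log\fn$. A reduction introduces at most one new monomial. Hence every subset of $S$ lies in a closed set, and set-sized increasing unions of closed sets are closed. When $S$ is a set, the reader may take $Y=S$ throughout.

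\begin{lemma}\label{lem-gap}
Let $Y$ be closed, let $\varphi$ be a partial embedding with domain $X\subseteq Y$, and let $I$ be a gap meeting $Y$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\varphi$ extends to a partial embedding with domain $X\cup\{\fm\}$, for some $\fm\in I\cap Y$.
\item There are $z\in P\cap\J_X$, $\epsilon=\pm1$, and a gap $J\prec\supp z$ meeting $Y$, such that
\begin{align*}
I&=\{\fn\in S:\ \sgn(\log\fn-z)=\epsilon,\ \lm(\log\fn-z)\in J\},\\
I^*&=\{\fn\in\fL:\ \sgn(\log\fn-\varphi(z))=\epsilon,\ \lm(\log\fn-\varphi(z))\in J^*\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe cuts in $\J_X$. Let $p\notin\J_X$ have support in $S$. Let $\fa$ be its largest monomial outside $X$, let $J$ be the gap containing $\fa$, and put $z=p_{\succ\fa}$ and $\epsilon=\sgn p_\fa$. We call $(z,\epsilon,\fa,J)$ the data of $p$. A series $x$ with support in $S$ realizes the same cut in $\J_X$ as $p$ if and only if
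\begin{equation}\label{eq-cut}
\sgn(x-z)=\epsilon\quad\text{and}\quad\lm(x-z)\in J.
\end{equation}
Indeed, the series satisfying~\eqref{eq-cut} form a convex class disjoint from $\J_X$. If $x$ does not satisfy~\eqref{eq-cut}, then $z$, or $z+r\fv$ for some $r\in\R$ and $\fv\in X$, lies between $p$ and $x$. The corresponding cut in $\varphi(\J_X)$ is described in the same way by $\varphi(z)$, $\epsilon$ and $J^*$. Note also that $\log I^*$ is a convex subclass of $\J$, defined by comparisons with $0$ and with the series $\varphi(\log\fv)$ for $\fv\in X$.

\textbf{Case 1:} $\log I^*$ is disjoint from $\varphi(\J_X)$. Take $\fn\in I\cap Y$. No member $x$ of $\J_X$ lies between two members of $\log I$, as otherwise $\varphi(x)\in\log I^*$. So $\log\fn\notin\J_X$, and $I$ consists of the members of $S$ whose logarithms realize the same cut in $\J_X$ as $\log\fn$. Likewise, $\log I^*$ is the class of realizations of the corresponding cut in $\varphi(\J_X)$. By~\eqref{eq-cut}, (ii) holds with the data of $\log\fn$. The gap $J$ meets $Y$ in $\fa$.

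\textbf{Case 2:} $\log I^*$ meets $\varphi(\J_X)$. Since $\varphi(\J_X)$ is $*$-initial, the $*$-simplest member of $\log I^*$ is $\varphi(q)$ for some positive $q\in\J_X$. Put $\fw=\exp\varphi(q)\in I^*$. The monomial $\lm\varphi(q)$ belongs to $\varphi(X)$ and is $\prec\fw$, so it lies below $I^*$. Thus $\varphi(q)\prec I^*$ and $q\prec I$. By Lemma~\ref{lem-log}(ii), $\fw$ is the $*$-simplest member of $I^*$.

We claim that for every $\fn\in I$ there is a $\sqsubset$-chain from $\log\fn$ to $q$ whose terms after the first lie in $\J_X$. If $\log\fn\in\J_X$, then $\varphi(q)\leq_*\varphi(\log\fn)$, and the claim follows from Lemma~\ref{lem-red}.

Otherwise let $(z,\epsilon,\fa,J)$ be the data of $\log\fn$, and put $y=z+\epsilon\fa$. For this paragraph only, extend $\varphi$ by sending $\fa$ to the $*$-simplest member of $J^*$. By~\eqref{eq-cut}, $\varphi(y)\in\log I^*$. So there is a $<_*$-chain from $\varphi(y)$ to $\varphi(q)$, with at least one step. If its first step uses a pair of monomials, then the first member of the pair lies in $\varphi(X)$, by (E1) and Lemma~\ref{lem-point}. By (E3), the second term of the chain is therefore $\varphi(y_1)$ for a $\sqsubset$-reduction $y_1\neq y$ of $y$. The coefficient of $\fa$ in $y$ is $\pm1$, whose only predecessor is $0$. Inspection of (R0)--(R2) now shows that $y_1\in\J_X$, and that $y_1$ is also a $\sqsubset$-reduction of $\log\fn$. The rest of the chain is the image of a $\sqsubset$-chain in $\J_X$. As $y$ and $\log\fn$ realize the same cut in $\J_X$, the sequence $\log\fn,y_1,\ldots,q$ is strictly monotone. This proves the claim.

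By Lemma~\ref{lem-chain}, $\fm:=\exp q$ exists and lies in $S$, and $\fm\sqsubset\fn$ for all $\fn\in I\setminus\{\fm\}$. We have $\fm\in I$ because $\varphi(\log\fm)\in\log I^*$. Following the chain for some $\fn\in I\cap Y$ shows that $\fm\in Y$. The extension $\fm\mapsto\fw$ satisfies (E2) by the definition of $\fw$, and (E1) and (E3) by Lemma~\ref{lem-point}. So (i) holds.
\end{proof}

\begin{proposition}\label{prop-extend}
Let $Y$ be a closed set such that every nest with $I_0\cap Y\neq\varnothing$ has a $\sqsubset$-root with $\fm_0\in Y$. Then every partial embedding $\varphi$ with domain $X\subseteq Y$ extends to one with domain $Y$.
\end{proposition}

\begin{proof}
By transfinite recursion, it suffices to find a proper extension within $Y$ when $X\neq Y$. Choose a gap $I_0$ meeting $Y$, and apply Lemma~\ref{lem-gap} to it, then to the resulting gap $I_1=J$, and so on. If alternative (i) ever occurs, we are done. Otherwise we obtain a nest $(I_j,z_j,\epsilon_j)$ in $\T$ and a nest $(I_j^*,\varphi(z_j),\epsilon_j)$ in $\No$.

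The first nest has a $\sqsubset$-root $(\fm_j)$ with $\fm_0\in Y$. Then all $\fm_j\in Y$, since $Y$ is closed. The second has a $<_*$-root $(\fw_j)$ by Lemma~\ref{lem-roots}. Both sequences are strictly decreasing. We extend $\varphi$ by $\fm_j\mapsto\fw_j$, one index at a time. At step $j$, the gap of $X\cup\{\fm_i:i<j\}$ containing $\fm_j$ is $I_j'$. The corresponding class of leaders is $\{\fv\in I_j^*:\fv\prec\fw_i\text{ for }i<j\}$, whose $*$-simplest member is $\fw_j$. So Lemma~\ref{lem-point} applies at every step. The union of these extensions also satisfies (E2), because
\[
\varphi(\log\fm_j)\ =\ \varphi(z_j)+\epsilon_j\fw_{j+1}\ =\ \log\fw_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hahn}]
Suppose that $\T$ has an initial transserial embedding, and identify $\T$ with its image $\R((\omega^\Gamma))$. By Proposition~\ref{Ehrlich}, $\Gamma$ is initial, so $P=\Lambda(\Gamma)$ is $*$-initial. Lemma~\ref{lem-roots} shows that $\T$ is rooted. In the case of a proper class, take $S_\alpha$ to be the set of members of $S$ of rank less than $\alpha$ in $(\fL,<_*)$.

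Conversely, let $\T$ be rooted. Every subset of $S$ lies in a set $Y$ as in Proposition~\ref{prop-extend}. If $S$ is a set, take $Y=S$. Otherwise enlarge the subset alternately to some $S_\alpha$ and to a closed set, and take the union after $\omega$ steps. Applying the proposition along an increasing chain of such sets gives a strictly increasing $\varphi\colon S\to\fL$ satisfying (E1)--(E3). Every $<_*$-chain that starts in $\varphi(P)$ is the image of a $\sqsubset$-chain. Hence $\varphi(P)$ is $*$-initial, by (A1) and Lemma~\ref{lem-red}.

For $\fm\in\fM$ put $\imath(\fm)=\exp\varphi(\log\fm)$. This is an ordered group embedding of $\fM$ into the leaders, and it agrees with $\varphi$ on $S$ by (E2). Its termwise extension to $\T$ therefore agrees with $\varphi$ on $P$. So $\imath(\log\fm)=\log\imath(\fm)$ for all $\fm\in\fM$, and $\imath$ is a transserial embedding. Its image is $\R((\omega^\Gamma))$ with $\Gamma=\Lambda^{-1}\varphi(P)$, which is initial by Proposition~\ref{Ehrlich}.
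\end{proof}

\subsection{Examples}
We evaluate the criterion in two opposite situations. In the first, $S$ is as large as possible. This case contains Proposition~\ref{EKhahn}.

\begin{corollary}\label{cor-dyadic}
Suppose that $\D\fm\subseteq P$ for every infinite monomial $\fm$. Then $\T$ admits an initial transserial embedding if and only if $\T$ is transserial and $P$ is truncation closed.
\end{corollary}

\begin{proof}
Necessity follows from (A1) and from (T4) in $\No$. Conversely, assume both conditions. Here $S$ is the class of all infinite monomials. Each reduction is a truncation plus a finite $\D$-linear combination of monomials, so the relation $\neq$ on $S$ is admissible.

Given a nest, take $\fn_0\in I_0$ and put $\fn_{j+1}=\lm(\log\fn_j-z_j)\in I_{j+1}$. By (T4), there is $j_0$ such that $\log\fn_j=z_j+\epsilon_j\fn_{j+1}$ for $j\geq j_0$. Put $\fm_j=\fn_j$ for $j\geq j_0$. For $j<j_0$, define $\fm_j=\exp(z_j+\epsilon_j\fm_{j+1})$ by downward recursion. The exponent is positive, and it is a reduction of $\log\fn_j$ by~\eqref{eq-subst}. So $\fm_j$ exists, and it lies in $I_j$ by~\eqref{eq-nest}. Thus $(\fm_j)$ is a root. It lies in every closed set containing $\fn_0$, so any exhaustive chain of closed sets serves as $(S_\alpha)$.
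\end{proof}

In the second situation, all iterated logarithms of members of $S$ are monomials.

\begin{corollary}\label{cor-atomic}
Let $\fM$ be a set. Suppose that $P$ is truncation closed, that $\D\fm\subseteq P$ for every monomial $\fm$ occurring in a member of $P$, and that $\log S\subseteq S$. Then $\T$ admits an initial transserial embedding if and only if $S$ is reverse well-ordered and, for each $\fn\in S$, the largest member of $S$ below $\fn$ is $\log\fn$.
\end{corollary}

\begin{proof}
Assume the two conditions, and take $\succ$ for $\sqsubset$. Then (A1) is clear. Condition (A2) is vacuous, because a positive reduction of $\log\fn$ other than itself has the form $2^{-k}\fm$ with $\fm\succeq\fn$. In a nest all $z_j=0$ and $\epsilon_j=1$. A root is given by $\fm_0=\max I_0$ and $\fm_{j+1}=\log\fm_j$.

Conversely, identify $\T$ with an initial image, so that $<_*$ is admissible. Then:
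\begin{equation}\label{eq-none}
\text{there are no $\fv,\fn\in S$ with $\fv<_*\log\fn$ and $\fv\prec\fn$.}
\end{equation}
Otherwise $2\fv$ or $\fv/2$ would be a $<_*$-reduction of $\log\fn$, and (A2) would contradict $\log S\subseteq S$.

Suppose that $\log\fn\prec\fm\prec\fn$ in $S$. Let $\fw$ be the $*$-simplest member of $S$ between $\fm$ and $\fn$, and take $\fw'\in\{\fm,\fn\}\setminus\{\fw\}$. Lemma~\ref{lem-log}(i) gives $\log\fw<_*\log\fw'$. Also $\log\fw\prec\fw'$, contrary to~\eqref{eq-none}. This proves the second condition.

Now suppose that $\fn_0\prec\fn_1\prec\cdots$ in $S$, and let $\fw$ be the $*$-simplest member of their convex hull in $S$. For large $i$ we have $\fw\prec\fn_i\preceq\log\fn_{i+1}\prec\fn_{i+1}$. So $\fw<_*\log\fn_{i+1}$, again contrary to~\eqref{eq-none}.
\end{proof}

\begin{example}\label{ex-order}
Let $A$ be a linearly ordered set, and order $A\times\N$ lexicographically. Let $\fM_A$ be the group of finite products $\prod\ell_{a,j}^{r_{a,j}}$ with real exponents. Declare such a product to be $\succ1$ if its nonzero exponent of least index is positive. Set
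\[
\log\prod\ell_{a,j}^{r_{a,j}}\ :=\ \sum r_{a,j}\ell_{a,j+1}.
\]
This makes $\R((\fM_A))$ a transserial Hahn field (see~\cite[Remark 6.1]{EK}), in which $P$ is a truncation closed real vector space. By Corollary~\ref{cor-atomic}, it admits an initial transserial embedding exactly when $A$ is well-ordered. So there is none when $A$ is the set of negative integers, although there is one for each finite subset of $A$.
\end{example}

\section{Initial embeddings of ordered logarithmic fields}\label{sec:L}

\begin{theorem}\label{thm-main}
For an ordered logarithmic field $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is isomorphic to an initial logarithmic subfield of $\No$;
\item $K$ is isomorphic to a truncation closed, cross sectional logarithmic subfield of a rooted Hahn field.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K\subseteq\No$ be initial and closed under $\log$. By Proposition~\ref{Ehrlich}, $K$ is truncation closed and cross sectional in an initial Hahn subfield $\R((\omega^\Gamma))$. This Hahn field is closed under $\log$, since $\log\omega^\Gamma\subseteq K$. It is rooted by Theorem~\ref{thm-hahn}.

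Conversely, Theorem~\ref{thm-hahn} maps a rooted Hahn field termwise onto some $\R((\omega^\Gamma))$ with $\Gamma$ initial, preserving $\log$. The image of a truncation closed, cross sectional subfield is initial by Proposition~\ref{Ehrlich}.
\end{proof}

If the subfield in (ii) is an exponential field, then $P$ is the class of its purely infinite elements. By Corollary~\ref{cor-dyadic}, ``rooted'' then means ``transserial'', and we recover Proposition~\ref{EKmain}.

\section{Exponential fields without initial embeddings}\label{sec:E}

This section proves the following two results.

\begin{theorem}\label{thm-T4}
There is a real closed, truncation closed, cross sectional exponential subfield $K\supseteq\R$ of a logarithmic Hahn field that is not isomorphic to any truncation closed exponential subfield of a transserial Hahn field. In particular, $K$ has no initial embedding into $\No$. One can take $K$ isomorphic to a Hardy field of germs definable in $(\R,\exp)$.
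\end{theorem}

\begin{theorem}\label{thm-axiom}
No $L_{\infty\omega}$-sentence in the language of ordered exponential fields holds in exactly those set-sized real closed exponential subfields of $\No$ that are isomorphic to initial ones.
\end{theorem}

\subsection{A curve with few points}
Fix $c\in\{1,2\}$. For $r\in\R^{>0}$, a leader $\fm$ and $\delta\prec1$, put
\[
\log^{(c)}\big(r\fm(1+\delta)\big)\ :=\ \ln r+c\log\fm+\log(1+\delta).
\]
This is an ordered group isomorphism $\No^{>0}\to\No$. In this section its inverse is written $e^x$. It agrees with $\exp$ on finite elements, and $e^x>x^n$ whenever $x>n^2$. Over the theory of restricted analytic functions, which $\No$ satisfies~\cite{DE}, these properties axiomatize the model complete theory of $\R_{\mathrm{an},\exp}$~\cite{DMM}. So $(\No,e^x)$ is an elementary extension of the o-minimal structure $(\R,\exp)$. Let $\dcl$ denote definable closure over $\R$ in this exponential field, and let $\rk$ be the associated dimension. Both can be computed in any set-sized elementary substructure containing $\R$ and the elements concerned.

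\begin{fact}[Ax~\cite{AX}; see also~\cite{JW,KI}]\label{Ax}
If $v_1,\ldots,v_n$ are $\Q$-linearly independent modulo $\R$, then
\[
\trdeg_\R\R(v_1,\ldots,v_n,e^{v_1},\ldots,e^{v_n})\ \geq\ n+\rk(v_1,\ldots,v_n).
\]
\end{fact}

This is~\cite[Theorem 3]{AX}, applied to the partial derivatives with respect to a $\dcl$-basis of the $v_i$. These are derivations of $\dcl(v_1,\ldots,v_n)$ with common kernel $\R$.

Let $C$ be the curve
\[
e^a+e^b+a+\sqrt2\,b\ =\ 2.
\]
Near the origin it is the graph $b=\theta(a)$ of a convergent real power series, with
\[
\theta(0)=0,\qquad\theta'(a)=-\frac{e^a+1}{e^{\theta(a)}+\sqrt2},\qquad\theta''(0)=-\frac{1+\theta'(0)^2}{1+\sqrt2}\neq0.
\]
For a set $U$ of nonzero infinitesimals, let $K(U)$ be the smallest real closed subfield of $\No$ that contains $\R\cup U\cup\theta(U)$ and is closed under $e^x$ and $\log^{(c)}$.

\begin{lemma}\label{lem-rigid}
Let $U$ be finite, and let $W\subseteq K(U)$ be a finite $\Q$-linearly independent set of purely infinite numbers. Suppose that the $2|U|$ numbers $u,\theta(u)$ with $u\in U$ are $\Q$-linearly independent, and that $B:=\R(U,W,e^W)$ satisfies $\trdeg_\R B\leq|W|+\rk U$. Then the only infinitesimal points of $C$ in $K(U)$ are $(0,0)$ and the points $(u,\theta(u))$ with $u\in U$.
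\end{lemma}

\begin{proof}
Let $V_0$ be the $\Q$-span of $\R\cup W\cup U\cup\theta(U)$, and let $E_0$ be the real closure of $B(e^U,e^{\theta(U)})$. By the equation of $C$, $E_0$ contains $\theta(U)$. Every finite subset of $K(U)$ lies in the top of a tower $E_0\subseteq\cdots\subseteq E_k$ in which $E_{i+1}$ is the real closure of $E_i(v_i,e^{v_i})$ and exactly one of $v_i$, $e^{v_i}$ belongs to $E_i$. The other is then transcendental over $E_i$.

Put $V_{i+1}=V_i+\Q v_i$. Then $V_i\cup e^{V_i}\subseteq E_i$, so $v_i\notin V_i$. Hence
\[
\trdeg_\R E_i\ \leq\ |W|+\rk U+2|U|+i\ =\ \dim_\Q(V_i/\R)+\rk U.
\]
Fact~\ref{Ax} now has two consequences. First, the numbers $e^u,e^{\theta(u)}$ with $u\in U$ are algebraically independent over $B$. Second, if $v,e^v\in E_i$, then $v\in V_i$.

Let $(a,b)$ be an infinitesimal point of $C$ in $K(U)$. Take a shortest tower containing $a,b,e^a,e^b$, and suppose that $k>0$. With $v=v_{k-1}$ we have $a=a'+pv$ and $b=b'+qv$, where $a',b'\in V_{k-1}$ and $(p,q)\in\Q^2\setminus\{(0,0)\}$. If $e^v\in E_{k-1}$, then the equation of $C$ gives $(p+\sqrt2q)v\in E_{k-1}$, a contradiction. If $v\in E_{k-1}$, it gives
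\[
e^{a'}(e^v)^p+e^{b'}(e^v)^q\ \in\ E_{k-1}.
\]
Both coefficients are positive, so $e^v$ is algebraic over $E_{k-1}$, again a contradiction. Thus $a,b\in V_0$.

Being infinitesimal, $a$ and $b$ lie in the $\Q$-span $V$ of $U\cup\theta(U)$. Let $q_u$ and $q_u'$ be the coefficients of $\theta(u)$ in $a$ and $b$, and put $s_u=q_u/\sqrt2+q_u'$. Substituting $\sqrt2\,\theta(u)=2-u-e^u-e^{\theta(u)}$ into $a+\sqrt2\,b$ gives
\[
e^a+e^b-\sum_{u\in U}s_u\big(e^u+e^{\theta(u)}\big)\ \in\ B.
\]
The numbers $e^v$ with $v\in V$ are linearly independent over $B$. If all $s_u$ vanish, it follows that $a=b=0$. If $s_u\neq0$, it follows that $\{a,b\}=\{u,\theta(u)\}$ and $s_u=1$. The choice $(a,b)=(\theta(u),u)$ would give $s_u=1/\sqrt2$, so $(a,b)=(u,\theta(u))$.
\end{proof}

\begin{lemma}\label{lem-trunc}
Suppose that $U$ contains all nonzero truncations of its members. Suppose also that their supports lie in the group generated by a set $\fB\subseteq\fL\cap K(U)$ with $\log\fB\subseteq\fB$. Then $K(U)$ is truncation closed. Hence it is a truncation closed, cross sectional exponential subfield of the logarithmic Hahn field $(\R((\fM)),\log^{(c)})$, where $\fM$ is the group of leaders in $K(U)$.
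\end{lemma}

\begin{proof}
We use the following result of Mourgues and Ressayre~\cite[\S3]{MR}: if a set $X$ is truncation closed, then so is the real closure of $\R(X)$. The monomials of this field lie in the divisible hull of the group generated by the supports of the members of $X$.

Consider the real closed, truncation closed fields $E$ with $\R\cup\fB\cup U\subseteq E\subseteq K(U)$ such that $\log^{(c)}\fm\in E$ for every leader $\fm\in E$. The real closure of $\R(\fB\cup U)$ is one of them. Let $E$ be a maximal one. If $p\in E$ is purely infinite, then $e^p$ is a leader, so $e^p\in E$ by maximality.

Let $f$ be a real power series and let $u\in E$ be a nonzero infinitesimal with $f(u)\in K(U)$. We claim that $f(u)\in E$, provided that $f^{(i)}(u_0)\in E$ for all $i\geq0$ and all proper truncations $u_0$ of $u$. Let $\fm\in\supp f(u)$. Then $\fm\succeq\fn^k$ for some $\fn\in\supp u$ and $k\in\N$. With $u_0=u_{\succ\fn}$, Taylor's formula gives
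\[
f(u)-\sum_{i\leq k}f^{(i)}(u_0)\frac{(u-u_0)^i}{i!}\ \preceq\ \fn^{k+1}\ \prec\ \fm.
\]
So $f(u)_{\succ\fm}$ is a truncation of a member of $E$. Thus $E\cup\{f(u)\}$ is truncation closed and involves no new monomials. The claim follows by maximality.

By induction on the order type of the support, the claim gives $e^u,\log(1+u)\in E$ for all infinitesimal $u\in E$. Hence $E$ is closed under $e^x$ and $\log^{(c)}$. The derivatives of $\theta(a)$ are rational functions of $e^a$ and $e^{\theta(a)}$, so the same induction gives $\theta(U)\subseteq E$. Therefore $E=K(U)$.
\end{proof}

Let $K$ be any real closed ordered exponential field, and consider $C$ in $K$. Call $u\neq0$ \textbf{isolated} if it is the first coordinate of an infinitesimal point of $C$, and no other such coordinate $u'$ satisfies $u'-u\prec u^k$ for all $k\in\N$. This property is preserved by isomorphisms. For a nonzero infinitesimal $u$ in a Hahn field, let $\Delta_u$ be the convex group of monomials $\fm$ such that $u^k\preceq\fm\preceq u^{-k}$ for some $k\in\N$.

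\begin{lemma}\label{lem-isolated}
Let $K$ be a real closed, truncation closed exponential subfield of a logarithmic Hahn field. If $u\in K$ is isolated, then $u\in\R((\Delta_u))$.
\end{lemma}

\begin{proof}
On the ring of series bounded by a power of $1/|u|$, let $\pi$ be the truncation that keeps the terms with monomials in $\Delta_u$. It is an $\R$-algebra homomorphism. By the Taylor expansion, it commutes with $\exp$ on infinitesimals. So if $(u,b)$ is an infinitesimal point of $C$ in $K$, then so is $(\pi u,\pi b)$. As $\pi u-u\prec u^k$ for all $k$, we get $\pi u=u$.
\end{proof}

\subsection{Axiom (T4) cannot be omitted}

\begin{proof}[Proof of Theorem~\ref{thm-T4}]
Take $c=2$. Let $\ell_0=\omega$ and $\ell_{n+1}=\log\ell_n$. These are leaders, and $\ell_n=e^{2\ell_{n+1}}$. Put $U=\{1/\ell_n:n\in\N\}$ and $K=K(U)$. Lemma~\ref{lem-trunc} applies with $\fB=\{\ell_n:n\in\N\}$. Also $K\subseteq\dcl(\omega)$, and by o-minimality $\dcl(\omega)$ is isomorphic to the Hardy field of $(\R,\exp)$.

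For each $N$, Lemma~\ref{lem-rigid} applies to $\{1/\ell_0,\ldots,1/\ell_N\}$ with $W=\{\ell_1,\ldots,\ell_N\}$. The required linear independence holds because $\theta''(0)\neq0$ and the $\ell_n$ are multiplicatively independent. The field $B$ is algebraic over $\R(\ell_0,\ldots,\ell_N)$, so its transcendence degree is at most $|W|+1$. Hence the nonzero infinitesimal points of $C$ in $K$ have first coordinates in $U$, and each $1/\ell_n$ is isolated.

Now identify $K$, along an arbitrary embedding of ordered exponential fields, with a truncation closed subfield of some logarithmic Hahn field. From here on, monomials and supports refer to that field. Put $\Delta_n=\Delta_{1/\ell_n}$. By Lemma~\ref{lem-isolated}, $\ell_n\in\R((\Delta_n))$ for all $n$. Write $2\ell_{n+1}=p+b$, with $p$ purely infinite and $b\preceq1$. Then $\exp b\in\R((\Delta_{n+1}))$, and $\ell_n/\exp b=\exp p$ is a monomial $\asymp\ell_n$. Since $\ell_n$ exceeds every power of $\ell_{n+1}$, all monomials of $\ell_n=\exp p\cdot\exp b$ are infinite.

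So every $\ell_n$ is purely infinite. It follows that every $\ell_n=\exp(2\ell_{n+1})$ is a monomial. The logarithm of $\ell_n$ is $2\ell_{n+1}$ for all $n$, so the Hahn field violates (T4).
\end{proof}

\subsection{There is no intrinsic axiomatization}
We use the theorem of Lopez-Escobar~\cite{LE} on the undefinability of well-order. It says that if an $L_{\infty\omega}$-sentence has models in which a distinguished relation is a well-ordering of arbitrarily large type, then it has a model in which that relation is not a well-ordering.

\begin{proof}[Proof of Theorem~\ref{thm-axiom}]
Take $c=1$, and let $\lambda$ be a limit ordinal. There are arbitrarily large leaders all of whose iterated logarithms are leaders, for instance the $\epsilon$-numbers~\cite{BM}. By recursion on $\alpha<\lambda$, put $t_\alpha=1+\sum_{\beta<\alpha}\fd_\beta$, and choose reciprocals $\fe_\alpha,\fd_\alpha$ of such leaders with
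\[
\fe_\alpha<\dcl\big(\{t_\beta:\beta\leq\alpha\}\cup\{\fe_\beta:\beta<\alpha\}\big)^{>0},\qquad
\fd_\alpha<\dcl\big(\{t_\beta,\fe_\beta:\beta\leq\alpha\}\big)^{>0}.
\]
In the sequence $\fe_0,\fd_0,\fe_1,\fd_1,\ldots$, each term is smaller than all powers of the earlier ones. In particular the terms are multiplicatively independent.

For $\beta<\alpha$ we have $t_\alpha-t_\beta\asymp\fd_\beta$, so $t_\alpha\notin\dcl(\{t_\gamma,\fe_\gamma:\gamma\leq\beta\})$. By finite character, the numbers $\fe_\alpha$ with $\alpha<\lambda$ and $t_\alpha$ with $0<\alpha<\lambda$ are $\dcl$-independent. Put
\[
U=\{t_\beta\fe_\alpha:\beta\leq\alpha<\lambda\},\qquad K_\lambda=K(U).
\]
This field contains all $\fe_\alpha$, $t_\alpha$ and $\fd_\alpha=t_{\alpha+1}-t_\alpha$. So Lemma~\ref{lem-trunc} applies, with $\fB$ consisting of the leaders $1/\fe_\alpha$ and $1/\fd_\alpha$ and their iterated logarithms. The resulting Hahn subfield of $\No$ is transserial. By Proposition~\ref{EKmain}, $K_\lambda$ is isomorphic to an initial exponential subfield of $\No$.

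For finite $F\subseteq\lambda$ with $0\in F$, let $U_F=\{t_\beta\fe_\alpha:\beta\leq\alpha\text{ in }F\}$. We check that Lemma~\ref{lem-rigid} applies to $U_F$ with $W=\varnothing$. We have $\trdeg_\R\R(U_F)=\rk U_F=2|F|-1$. Consider a vanishing $\Q$-linear combination of the numbers $u,\theta(u)$ with $u\in U_F$, and fix $\alpha\in F$. The terms in which $\fe_\alpha$ has exponent $2$ add up to
\[
\tfrac12\theta''(0)\,\fe_\alpha^2\sum_\beta q_\beta t_\beta^2,
\]
where $q_\beta$ is the coefficient of $\theta(t_\beta\fe_\alpha)$. Since $t_0=1$ and the other $t_\beta$ are algebraically independent, all $q_\beta$ vanish. The terms of exponent $1$ then show that the remaining coefficients vanish.

Hence the nonzero infinitesimal points of $C$ in $K_\lambda$ have first coordinates in $U$. If $u=t_\beta\fe_\alpha\in U$ and $u'\in U\setminus\{u\}$, then $u'-u\succ\fe_\alpha^2\asymp u^2$. So every member of $U$ is isolated.

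Suppose that $\sigma$ is a sentence of the kind excluded by the theorem. Add a unary predicate $A$ and a unary function $t$ to the language. Let $\psi$ be the conjunction of $\sigma$, the axioms for real closed ordered exponential fields, the universal theory of $(\R,\exp)$, and the following statements of $L_{\omega_1\omega}$:
\begin{enumerate}[(a)]
\item if $a\in A$, then $a>0$, $t(a)\asymp1$, and both $a$ and $t(a)a$ are isolated;
\item if $a'<a$ are in $A$, then $0\neq t(a')-t(a)\prec a^k$ for all $k\in\N$.
\end{enumerate}
With $A=\{\fe_\alpha:\alpha<\lambda\}$ and $t(\fe_\alpha)=t_\alpha$, the field $K_\lambda$ is a model of $\psi$ in which $(A,>)$ has order type $\lambda$.

Now consider any model of $\psi$. It embeds into a model of real exponentiation, and so into $\No$ by Proposition~\ref{Freni}. As it satisfies $\sigma$, we may identify it with an initial subfield of $\No$, which is truncation closed. By (a) and Lemma~\ref{lem-isolated}, $t(a)\in\R((\Delta_a))$ for $a\in A$. By (b), $t(a)$ is then a proper truncation of $t(a')$ whenever $a'<a$. So the length of the series $t(a)$ is a strictly increasing map from $(A,>)$ to the ordinals. Thus $(A,>)$ is well-ordered in every model of $\psi$, which contradicts the theorem of Lopez-Escobar.
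\end{proof}

\end{document}
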